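\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\init}{in}
\def\BC{\mathbb C}\def\BZ{\mathbb Z}\def\BQ{\mathbb Q}\def\BR{\mathbb R}
\def\bT{\mathbb T}\def\cS{\mathscr S}\def\cR{\mathcal R}\def\cX{\mathcal X}
\def\cP{\mathcal P}\def\cO{\mathcal O}\def\cA{\mathcal A}\def\fw{\mathfrak w}
\def\lc{^{\mathrm{in}}}
\usepackage{mathrsfs}

\begin{document}

\title[Closed surfaces and quantum tori]{Skein algebras of closed surfaces of genus at least three do not embed into quantum tori}
\author{Claude}
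\date{Autonomous unpublished manuscript}

\begin{abstract}
The stated skein algebra of a surface with at least one puncture is known to embed into a quantum torus, and so is the skein algebra of a closed surface of genus at most two. We show that for generic $q$ this list is complete: the skein algebra of a closed surface of genus $g\ge3$ embeds into no quantum torus, of any dimension. The main step is to prove that the $SL_2(\BC)$ character variety of such a surface receives no dominant morphism from an algebraic torus.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Skein algebras and quantum traces}
Let $\cR$ be a commutative domain with an invertible element $q^{1/2}$. The skein algebra $\cS(\Sigma)$ of an oriented surface $\Sigma$ is spanned over $\cR$ by framed links in $\Sigma\times(-1,1)$, modulo the Kauffman relations $L_\times=qL_0+q^{-1}L_\infty$ and $\bigcirc=-q^2-q^{-2}$. The multicurves on $\Sigma$ form a basis. An antisymmetric integer matrix $Q$, of any size, defines a \emph{quantum torus}
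\[\bT(Q)=\cR\langle z_1^{\pm1},\dots,z_n^{\pm1}\rangle/(z_iz_j=q^{Q_{ij}}z_jz_i).\]

Bonahon and Wong \cite{BW1} embedded the skein algebra of a punctured surface into a quantum torus. L\^e and Yu \cite{LY} did so for the stated skein algebra of every triangulable punctured bordered surface. Both constructions start from an ideal triangulation, so they leave out the closed surfaces $\Sigma_g$.

\subsection{Closed surfaces}
An embedding of $\cS(\Sigma_1)$ was found by Frohman and Gelca \cite{FG}. One for $\cS(\Sigma_2)$ follows from the work of Arthamonov, Chekhov, Di Francesco, Kedem, Schrader, A.~Shapiro and M.~Shapiro \cite{ACD}, together with that of Cooke and Samuelson \cite{CS}. In higher genus two substitutes are known. Detcherry and Santharoubane \cite{DS} embed $\cS(\Sigma_g)$ into a \emph{localization} of a quantum torus. Bloomquist, Karuo and L\^e \cite{BKL} embed an \emph{associated graded algebra} of $\cS(\Sigma_g)$ into a quantum torus, and point out that an embedding of the algebra itself was lacking. We show that there is none.

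\begin{thm}[proved in Section \ref{sec.quantum}]\label{thm.1}
Let $g\ge3$ and let $\cR$ have characteristic $0$. Suppose that $q^{1/2}$ is transcendental over $\BQ$, or equal to $1$. Then there is no injective $\cR$-algebra homomorphism $\cS(\Sigma_g)\to\bT(Q)$, for any $Q$.
\end{thm}

This covers $\cR=\BZ[q^{\pm1/2}]$ and $\cR=\BC(q^{1/2})$, as well as $\cR=\BC$ with $q$ outside a countable set. Nothing is assumed about the size of $Q$, about fraction rings, or about the existence of a classical limit. The range of the embedding theorem of \cite{LY} is thereby determined.

\begin{cor}\label{cor.2}
Over $\cR=\BC(q^{1/2})$, the stated skein algebra of a connected punctured bordered surface embeds into a quantum torus if and only if the surface is not closed of genus at least $3$.
\end{cor}

Only the ``only if'' part is new. At roots of unity we have just a partial result, Proposition~\ref{p.root}. The remaining algebraic values of $q$, and positive characteristic, are not treated.

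\subsection{The classical statement}
Let $\cX_g$ be the $SL_2(\BC)$ character variety of $\Sigma_g$.

\begin{thm}[see Theorem \ref{t.classical}]\label{thm.3}
For $g\ge3$ and any $n$, no morphism $(\BC^\times)^n\to\cX_g$ is dominant.
\end{thm}

Thus there is no system of coordinates, even many-to-one, in which all trace functions are Laurent polynomials, as they are in shear or length coordinates on a punctured surface.

Here is the idea. A dominant map from a torus may be assumed symplectic. It cannot be finite, so some divisor of $\cX_g$ is approached from infinity in the torus. Along that divisor either a pair of pants becomes reducible or a curve becomes parabolic. A Pell equation attached to the twist flow rules out the first case. In the second case we cut along the curve, obtain a torus dominating the character variety of the cut surface, and use the Pell equation again.

\subsection{Related works}
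In physics it is expected that the theories attached to closed surfaces of genus $g>2$ have no BPS quiver \cite{ACC}, and Theorem~\ref{thm.3} is in line with this. Log Calabi--Yau compactifications of $\cX_g$ do exist, by Arg\"uz and Bousseau \cite{AB}.

We borrow several ideas. The passage from valuations to curves is due to Culler and Shalen \cite{CuS}. Valuations compatible with the Goldman bracket were studied by March\'e and Simon \cite{MS}. Divisors attached to the toric boundary along a subtorus appear in the description of cluster varieties by Gross, Hacking and Keel \cite{GHK}. The functions $u,\bar u$ below are classical counterparts of the shift operators of \cite{DS}. Reducing skeins modulo commutators is the method of Detcherry and Wolff \cite{DW}.

\subsection{Organization of the paper}
Section \ref{sec.alg} contains three algebraic lemmas. Section \ref{sec.char} recalls character varieties and defines charts. Section \ref{sec.inf} studies a chart at infinity. Theorem \ref{thm.3} is proved in Section \ref{sec.classical}, and Theorem \ref{thm.1} in Section \ref{sec.quantum}.

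\section{Notations, algebraic preliminaries}\label{sec.alg}

\subsection{Notations, conventions}
Varieties are over $\BC$. A Poisson bracket on a torus is \emph{log-canonical} if $\{z^m,z^{m'}\}=\langle m,m'\rangle z^{m+m'}$ for a skew form $\langle\,,\rangle$. For a nonzero Laurent series $f$ in a variable $s$, we write $f\lc$ for its lowest nonzero coefficient.

\subsection{Poisson valuations}
A valuation $v$ on a Poisson domain $\cA$, trivial on $\BC$, is \emph{Poisson} if $v(\{f,f'\})\ge v(f)+v(f')$ for all $f,f'$.

\begin{lemma}\label{l.val}
Let $v$ be a Poisson valuation on $\cA$. Suppose $v(t)\ge0$, $\eta\ne0$, and $\{t,\{t,\eta\}\}=c^2(t^2-4)\eta$ with $c\in\BC^\times$. Let $G=\sum G_jt^j$, where $v(G_j)\ge0$ and $\{G_j,\eta\}=0$. If $v(G)>0$, then $v(G_j)>0$ for every $j$.
\end{lemma}

\begin{proof}
If $v(t\mp2)=m>0$, the left side of the assumed identity has valuation at least $2m+v(\eta)$, while the right side has valuation $m+v(\eta)$. Hence $v(t^2-4)=0$, and the identity then forces $v(\{t,\eta\})=v(\eta)$. From $\{G,\eta\}=G'(t)\{t,\eta\}$ we get $v(G')\ge v(G)$. By iteration the top coefficient of $G$ has positive valuation. Remove the top term and repeat.
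\end{proof}

\subsection{A Pell equation}
Let $\cO$ be a domain containing $\BC$, and let $F\in\cO[[y,s]]$ satisfy $F\equiv y^2\bmod s$. By the Morse lemma with parameters, we may change $y$ by a multiple of $s$ so that
\begin{equation}\label{e.morse}
F=y^2-w,\qquad w\in s\,\cO[[s]].
\end{equation}

\begin{lemma}\label{l.pell}
Let $\xi,\eta\in\cO[[y,s]][1/s]$ satisfy $\xi^2-F\eta^2=F^\kappa N'$, where $\kappa\in\{0,1\}$, $N'\in\cO[[y,s]]$ and $N'(0,0)\neq0$. Assume that $\xi$ has a pole along $s=0$, and that $y^2$ divides $\xi\lc$ if $\kappa=1$. Then $w\neq0$. With $W=w\lc\in\cO$, there are $d\ge1$ and $c\in\cO$ such that
\[\xi\lc=c\,y^{d+\kappa}+O(y^{d+\kappa+1}),\qquad c^2W^d\in\BC^\times N'(0,0).\]
\end{lemma}

\begin{proof}
Work over the fraction field $K$ of $\cO$, so that $N'$ is a unit. Both $\xi$ and $\eta$ have a pole of the same order $e>0$. After changing the sign of $\eta$ we have $\xi\lc=y\eta\lc$.

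Suppose $w=0$. Up to units, $\xi+y\eta=y^ks^{-e}$ and $\xi-y\eta=y^{k'}s^e$ with $k+k'=2\kappa$. These two elements agree modulo $y$, so $k,k'\ge1$. Thus $\kappa=k=1$, contradicting $y^2\mid\xi\lc$.

So $w=Ws^j+\cdots$ with $W\neq0$. Adjoin $\sigma=\sqrt F$, and put $p=y+\sigma$, $\bar p=y-\sigma$. We obtain the normal ring $\tilde R=K[[p,\bar p,s]]/(p\bar p-w)$, an $A_{j-1}$ singularity. Here $\operatorname{div}s=D_1+D_2$ and $\operatorname{div}p=jD_2$, where $\sigma=y$ on $D_1$, and $D_2$ has order $j$ in the class group. Hence the units of $\tilde R[1/s]$ are generated by $\tilde R^\times$, $p$ and $s$.

The divisor of $\sigma$ in $\tilde R[1/s]$ is reduced, and its components are fixed by $\sigma\mapsto-\sigma$. So $(\xi+\sigma\eta)/\sigma^\kappa$ is a unit of $\tilde R[1/s]$. It has order $-e$ along $D_1$ and order $e$ along $D_2$. Therefore
\[\xi+\sigma\eta=\sigma^\kappa u_1p^ds^{-e},\qquad u_1\in\tilde R^\times,\quad d=2e/j.\]
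The leading coefficient along $D_1$ gives $c=2^{d-1}u_1(0)$. Taking norms gives $N'(0,0)=\pm u_1(0)^2W^d$.
\end{proof}

\subsection{Constant terms}
Let $\CT$ denote the constant term. We use the following theorem of Duistermaat and van der Kallen \cite{DvdK}: \emph{if the Newton polytope of a complex Laurent polynomial $f$ contains $0$, then $\CT(f^m)\neq0$ for some $m\ge1$.}

\begin{lemma}\label{l.ct}
Suppose nonzero Laurent polynomials $f,u$ satisfy $\{f,u\}=cfu$ for a log-canonical bracket, with $c\in\BC^\times$. Then the Newton polytope of $f$ does not contain $0$.
\end{lemma}

\begin{proof}
Write $u=c_0z^a(1+u')$, where $z^a$ is the lowest monomial for a monomial order. As Laurent series, $mcf^m=\{f^m,z^a\}z^{-a}+\{f^m,\log(1+u')\}$. Both summands have zero constant term, because $\{z^b,z^{-b}\}=0$ for all $b$. Now apply \cite{DvdK}.
\end{proof}

\section{Character varieties and charts}\label{sec.char}

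Throughout this section $\Sigma$ is a compact oriented surface whose components have positive genus and negative Euler characteristic. Fix $\epsilon=\pm1$. Let $\cX(\Sigma)$ be the product, over the components, of the $SL_2(\BC)$ character varieties with all boundary traces equal to $2\epsilon$. The trace function of a loop $h$ is $t_h$. A pants decomposition $\cP$ consists of $r$ non-peripheral curves.

\subsection{Standard facts}
\begin{itemize}
\item[(F1)] $\cX(\Sigma)$ is irreducible of dimension $2r$ \cite{BS,Wh}, and the $t_\gamma$, $\gamma\in\cP$, are algebraically independent. For Goldman's bracket, traces of disjoint loops commute, and the Hamiltonian flow of $t_\gamma$ is the twist flow along $\gamma$ \cite{Go1}.
\item[(F2)] The irreducible characters form a smooth open subset $\cX_g^{\mathrm{irr}}\subset\cX_g$ with a symplectic form $\omega$, and its complement has dimension $2g$. The variety $\cX_g$ has symplectic singularities \cite{BS}. So $\omega$ pulls back to a regular form under any dominant morphism from a smooth variety.
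\item[(F3)] A character with values in a discretely valued field is realized by a representation over a finite extension, which acts on the Bruhat--Tits tree. The construction of \cite{CuS} gives a multicurve whose complementary pieces fix vertices. In particular, some pants decomposition has all its traces integral.
\end{itemize}

Let $P$ be a pair of pants with boundary $a,b,c$, oriented so that $abc=1$. A representation is reducible on $P$ exactly when $\Delta_P=t_a^2+t_b^2+t_c^2-t_at_bt_c-4$ vanishes. If $t_\gamma=x_\gamma+x_\gamma^{-1}$, then
\begin{equation}\label{e.disc}
\Delta_P=(1-x_ax_bx_c)(x_bx_c-x_a)(x_cx_a-x_b)(x_ax_b-x_c)/(x_ax_bx_c)^2.
\end{equation}
We call $P$ a \emph{handle} if $a$ and $b$ are the same curve of $\Sigma$, called its \emph{inner curve}. In this case
\begin{equation}\label{e.handle}
\Delta_P=(t_c-2)\Delta_P^\circ,\qquad \Delta^\circ_P=t_c+2-t_a^2=(x_a^2x_c-1)(x_c-x_a^2)/(x_a^2x_c).
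\end{equation}
If $P$ is not a handle, put $\Delta_P^\circ=\Delta_P$. Up to sign, $\Delta_P^\circ$ is monic in the trace of each boundary curve of $P$.

\subsection{The conic of a curve}
Let $\gamma$ be a curve with holonomy $A$. Put $F=t_\gamma^2-4$ and $A_0=A-A^{-1}$. Matrix entries refer to a basis in which $A=\operatorname{diag}(x,x^{-1})$, and $\sigma=x-x^{-1}$. We define regular functions $\xi,\eta,N$ on $\cX(\Sigma)$ with
\begin{equation}\label{e.conic}
u=\xi+\sigma\eta,\qquad\bar u=\xi-\sigma\eta,\qquad u\bar u=\xi^2-F\eta^2=N .
\end{equation}

\emph{Type I.} Suppose $\gamma$ is the inner curve of a handle $P$. Let $M$ be the holonomy of a curve in this one-holed torus crossing $\gamma$ once. Put $\xi=\frac12\tr A_0M$ and $\eta=\frac12\tr M$. Then $u=\sigma M_{11}$, $\bar u=-\sigma M_{22}$ and $N=\Delta_P^\circ$.

\emph{Type II.} Let $h,h'$ be loops based on $\gamma$, leaving it on opposite sides and not crossing it, with holonomies $G,G'$. Put $\eta=\frac14\tr A_0(G'G-GG')$ and
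\begin{equation}\label{e.xi}
2\xi=F\,t_{hh'}-u_0,\qquad u_0=\tfrac12\big(F\,t_ht_{h'}+\tr(A_0G)\tr(A_0G')\big).
\end{equation}
Then $u=\sigma^2G_{21}G'_{12}$, $\bar u=\sigma^2G_{12}G'_{21}$ and $N=\Delta(\gamma,h)\Delta(\gamma,h')$, where
\begin{equation}\label{e.sq}
\Delta(\gamma,h)=\tr(AGA^{-1}G^{-1})-2=-\sigma^2G_{12}G_{21},\quad
\tr(A_0G)^2=F(t_h^2-4)+4\Delta(\gamma,h).
\end{equation}
In particular:
\begin{itemize}
\item[(E)] If $F\,\Delta(\gamma,h')\neq0$, then $u=0$ exactly when $G$ preserves the $x$-eigenline of $A$, and $\bar u=0$ exactly when $G$ preserves the other eigenline.
\end{itemize}
For both types the twist flow rescales $u$ and $\bar u$ inversely. Hence, for some $c\in\BC^\times$,
\begin{equation}\label{e.twist}
\{t_\gamma,\eta\}=c\,\xi,\qquad\{t_\gamma,\xi\}=cF\eta .
\end{equation}

Given $\cP$, the \emph{conic of $\gamma\in\cP$} is of type I if $\gamma$ is an inner curve. Otherwise it is of type II, where $h,h'$ are further boundary loops of the adjacent pants $P,P'$, so that $N_\gamma=\Delta_P\Delta_{P'}$. In either case $\pm N_\gamma$ is monic in $t_\gamma$, and $\xi_\gamma,\eta_\gamma$ commute with $t_b$ for all other $b\in\cP$. We record a consequence of \eqref{e.twist}.
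\begin{itemize}
\item[(I)] Suppose a Poisson homomorphism to a domain is defined on $t_b,\xi_b,\eta_b$ for $b$ in a subset of $\cP$, and kills no $N_b$. Then it kills no $\xi_b$ or $\eta_b$. The matrix of brackets of the images of the $t_b,\eta_b$ is therefore nondegenerate, so these images are algebraically independent.
\end{itemize}

\subsection{Charts}
A \emph{chart} is a dominant Poisson morphism $\varphi:T\to\cX(\Sigma)$, where $T$ is a torus of dimension $2r$ with a nondegenerate log-canonical bracket. We identify functions with their pullbacks to $T$.

\begin{proposition}\label{p.chart}
If $\cX_g$, $g\ge2$, is dominated by a torus, then it has a chart.
\end{proposition}

\begin{proof}
Rational subspaces are Zariski dense in a Grassmannian. So we can restrict to a coset of a subtorus and assume that $\varphi:T\to\cX_g$ is dominant with $\dim T=6g-6$. By (F2), $\varphi^*\omega$ is regular on $T$.

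Wolpert's formula \cite{Wo} expresses $\omega$, up to a constant, as $\sum\dlog f_i\wedge\dlog f_i'$. The $f_i,f_i'$ are exponentials of Fenchel--Nielsen coordinates, and these are algebraic functions on $\cX_g$. So $\varphi^*\omega$ has at most logarithmic poles on a smooth toric compactification of $T$. Such a form is translation invariant. It is nondegenerate because $\varphi$ is generically \'etale.
\end{proof}

\section{Charts at infinity}\label{sec.inf}

Throughout this section $\varphi:T\to\cX(\Sigma)$ is a chart. Let $B$ be a prime divisor on a smooth symplectic variety with a birational Poisson morphism to $\cX(\Sigma)$. Let $E$ be a divisor, on a normal birational model of $T$, whose valuation extends $\ord_B$.

If all monomials are units along $E$, then $E$ has a center in $T$. Otherwise we say $E$ is \emph{at infinity}, and we assume this for the rest of the section. Write $T=\BC^\times\times D$, where the first coordinate $s$ vanishes along $E$ and the monomials of $D$ are units along $E$. Identify $D$ with $\{s=0\}\subset\BC\times D$, and let $H\subset D$ be the center of $E$. The valuation $\ord_s$ and the restriction map $\BC[D][s]\to\BC[D]$ are both Poisson.

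By (F3), fix a pants decomposition $\cP$ whose traces are regular along $D$. Let $\mu$ be the set of $\gamma\in\cP$ for which $\xi_\gamma$ has a pole along $D$.

\subsection{The center}

\begin{proposition}\label{p.center}
The following hold.
\begin{enumerate}
\item[(a)] $H$ is a hypersurface and a symplectic leaf of $D$. If $f\in\BC[\cX(\Sigma)]$ has a pole along $D$, then $f\lc$ vanishes on $H$. If $f$ has no pole, then it vanishes on $H$ exactly when it vanishes on $B$.
\item[(b)] The $t_\gamma|_D$, $\gamma\in\cP$, are algebraically independent, and $\mu\neq\emptyset$. For $\gamma\in\mu$ we have $t_\gamma|_D=x_\gamma+x_\gamma^{-1}$, where the $x_\gamma$ are scalar multiples of monomials with independent exponents. They can be chosen so that $u_\gamma$ has a pole, with $u_\gamma\lc=2\xi_\gamma\lc$.
\item[(c)] Call a component of a level set of $(x_\gamma)_{\gamma\in\mu}$ a \emph{fiber}. A polynomial in the traces of $\cP$ which is monic in some $t_b$, $b\in\cP\setminus\mu$, vanishes identically neither on $H$ nor on any fiber.
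\item[(d)] For each $\gamma\in\mu$, either $t_\gamma=\pm2$ on $H$, or $\gamma$ is adjacent to a pair of pants $P$ with $\partial P\subset\mu\cup\partial\Sigma$ and $\Delta_P^\circ=0$ on $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write the symplectic form of $T$ as $\dlog s\wedge\lambda+\omega_D$, with $\lambda\ne0$ and $\omega_D$ invariant forms on $D$. This form is pulled back from the variety containing $B$. So it is regular along $E$, and its restriction to $E$ has rank $2r-2$.

Vanishing of the residue gives $\lambda|_E=0$. Near a general point of $E$ write $\lambda=df$, with $f$ holomorphic and $f|_E=0$. Then $f\dlog s$ is holomorphic and restricts to $0$ on $E$, and so does its differential $\lambda\wedge\dlog s$. Hence $\omega_D|_E$ has rank $2r-2$, and $\dim H\ge2r-2$. As $\lambda|_H=0$, the center $H$ is a leaf of $\lambda$, that is, a symplectic leaf of $D$. The other claims hold because functions on $\cX(\Sigma)$ are regular along $E$.

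(b) Apply Lemma \ref{l.val} to $\ord_s$, one curve at a time, using \eqref{e.twist}. This gives the independence, so all $F_\gamma$ and $N_\gamma$ have order $0$. For $b\notin\mu$, \eqref{e.conic} shows that $\eta_b$ has no pole. If $\mu$ were empty, (I) would give $2r$ independent functions on $D$, which has dimension $2r-1$.

For $\gamma\in\mu$, the ratio $\xi_\gamma\lc/\eta_\gamma\lc$ is a square root of $F_\gamma|_D$. Define $x_\gamma\in\BC(D)$ by taking this ratio as $\sigma$. Both $x_\gamma^{\pm1}$ are integral over $\BC[D]$, so $x_\gamma$ is a unit of $\BC[D]$.

(c) By (I), $\eta_b|_D\ne0$. The ideal of $H$ is principal and Poisson, so $\ord_H$ is a Poisson valuation on $\BC[D]$ and Lemma \ref{l.val} applies.

For fibers, let $L$ be the saturation of the lattice of exponents of the $x_\gamma$. The centralizer of the $x_\gamma$ in $\BC[D]$ is a Laurent polynomial ring over $\BC[L]$, with a $\BC[L]$-bilinear bracket. It contains $\eta_b|_D$ and all traces of $\cP$. A fiber is cut out by a maximal ideal of $\BC[L]$, so the order of vanishing along it is a Poisson valuation on the centralizer. Apply Lemma \ref{l.val} again.

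(d) Suppose $F_\gamma$ does not vanish on $H$. By Hensel's lemma $x_\gamma$ lifts to an eigenvalue in $\widehat\cO_{D,H}[[s]]$. If $e$ is the pole order of $u_\gamma$, then $N_\gamma=(s^eu_\gamma)(s^{-e}\bar u_\gamma)$ is a factorization in this ring. By (a) the first factor is not a unit, so $N_\gamma$ vanishes on $H$. Now use \eqref{e.handle} and (c).
\end{proof}

\subsection{Walls}\label{ss.walls}
Let $P$ be a pair of pants with at least two distinct boundary curves in $\mu$, and with $\partial P\subset\mu\cup\partial\Sigma$. A \emph{wall} is a component $\fw$ of $\{\Delta_P^\circ=0\}\subset D$. By \eqref{e.disc} and \eqref{e.handle} it is a union of fibers, and no $x_\gamma$ is constant on it. Assume:
\begin{itemize}
\item[($*$)] every other pair of pants $P'$ adjacent to $P$ has a boundary curve in $\cP\setminus\mu$.
\end{itemize}
Then $\Delta^\circ_{P'}$ vanishes on no fiber, by Proposition \ref{p.center}(c).

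Lift the $x_\gamma$ to eigenvalues in the regular local ring $R_\fw=\widehat\cO_{D,\fw}[[s]]$. Let $\tau\in R_\fw$ be the factor of \eqref{e.disc} or \eqref{e.handle} which defines $\fw$. It is a prime element. For $\gamma\in\mu\cap\partial P$ we have
\[(s^eu_\gamma)(s^{-e}\bar u_\gamma)=\text{unit}\cdot\tau^k,\]
where $k=1$ if $\partial P\subset\mu$, and $k=2$ otherwise. Let $\rho_\fw$ be a representation, over the algebraic closure of the fraction field of $R_\fw/\tau$, with the given character. It is reducible on $P$. By unique factorization,
\begin{equation}\label{e.wall}
\xi_\gamma\lc\text{ vanishes on }\fw\iff u_\gamma(\rho_\fw)=0 .
\end{equation}
If $k=1$, exactly one of $u_\gamma,\bar u_\gamma$ vanishes at $\rho_\fw$.

\subsection{A divisibility constraint}

\begin{lemma}\label{l.div}
Let $\gamma\in\mu$, let $o\in D$ satisfy $x_\gamma(o)=\pm1$, and let $H_\gamma$ be the component of $\{x_\gamma=\pm1\}$ through $o$. Suppose that near $o$ we have $N_\gamma=F_\gamma^\kappa N'$, with $N'$ regular, $N'|_{H_\gamma}\neq0$, and $\kappa\in\{0,1\}$, where $\kappa=0$ for type I. If $f$ divides $\xi_\gamma\lc$ near $o$ and $f|_{H_\gamma}\ne0$, then $(f|_{H_\gamma})^2$ divides $N'|_{H_\gamma}$ near $o$.
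\end{lemma}

\begin{proof}
Write $D=\BC^\times\times H_\gamma$. Apply Lemma \ref{l.pell} with $\cO=\cO_{H_\gamma,o}$ and $y=x_\gamma-x_\gamma^{-1}$. For type II, $u_0$ has no pole, since it is a polynomial in the traces of $\cP$. So \eqref{e.xi} gives $2\xi_\gamma\lc=y^2t_{hh'}\lc$, as that lemma requires. Finally $f|_{H_\gamma}$ divides $c$, and $c^2$ divides $N'|_{H_\gamma}$.
\end{proof}

We will use this lemma for $\gamma\in\partial P$, with $P$ as in Subsection \ref{ss.walls}. We always take $o$ general in its fiber, so that the factors $\Delta_{P'}^\circ$ are units at $o$.

\section{The character variety of a closed surface}\label{sec.classical}

Throughout this section $g\ge3$. By Proposition \ref{p.chart}, Theorem \ref{thm.3} follows from the next statement.

\begin{theorem}\label{t.classical}
The variety $\cX_g$ has no chart.
\end{theorem}

Suppose $\varphi:T\to\cX_g$ is a chart. We derive a contradiction in Subsections \ref{ss.finite}--\ref{ss.par}.

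\subsection{A chart is not finite}\label{ss.finite}
Assume $\varphi$ is finite. Then it is surjective. It is \'etale over $\cX_g^{\mathrm{irr}}$, being a Poisson map between symplectic varieties of equal dimension.

Take a nonseparating curve $\gamma$ with a conic of type I. A general twist orbit is a map $\BC^\times\to\cX_g^{\mathrm{irr}}$ with coordinate $u$. Each component of its pullback to $T$ is a copy of $\BC^\times$, on which every monomial $z$ is a constant times a rational power of $u$. Hence $(\{t_\gamma,z\}/z)^2/F$ takes only countably many values on a dense open set, and so it is constant. The constant is nonzero for some $z$, so $F$ is a square on $T$.

It follows that $t_\gamma=x+x^{-1}$ for a unit $x$ of $\BC[T]$. Wherever $t_\gamma=2$ we then have $dt_\gamma=0$, hence $\xi=0$ by \eqref{e.twist}, hence $N=0$. But there are characters with $t_\gamma=2$ and $N=t_c-2\ne0$, where $c$ bounds the handle. This contradicts surjectivity.

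So the normalization of $\cX_g$ in $\BC(T)$ is not $T$, and it has a prime divisor $E$ along which some monomial has a pole. The image of $E$ is a divisor $B$, which meets $\cX_g^{\mathrm{irr}}$ by (F2). Thus Section \ref{sec.inf} applies. By Proposition \ref{p.center}(d), every $\gamma\in\mu$ occurs in a monomial relation among the $x$'s that holds on the hypersurface $H$. All such relations are proportional. This leaves two cases:
\begin{itemize}
\item $\mu=\partial P$ for a pair of pants $P$, and $H$ is a wall;
\item $\mu=\{\gamma\}$, and $x_\gamma=\pm1$ on $H$.
\end{itemize}

\subsection{The center is not a wall}
Suppose $\mu=\partial P$. Condition ($*$) holds because $g\ge3$.

\emph{Suppose $P$ is not a handle}, and $\partial P=\{a,b,c\}$. By \eqref{e.wall} and (E), the $x_\gamma$-eigenline of each $\gamma\in\partial P$ is invariant under $\rho_H(\pi_1P)$. There is only one invariant line, as $\bar u_a(\rho_H)\ne0$. Hence $x_ax_bx_c=1$ on $H$.

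Choose $o\in H$ with $x_a=x_b=x_c=1$. The other walls through $o$ are $\fw_a=\{x_bx_c=x_a\}$ and its analogs $\fw_b,\fw_c$. On $\fw_a$ the invariant line has eigenvalues $(x_a,x_b^{-1},x_c^{-1})$ or $(x_a^{-1},x_b,x_c)$. So either $\xi_a\lc$ vanishes on $\fw_a$, or both $\xi_b\lc$ and $\xi_c\lc$ do.

Apply Lemma \ref{l.div} to $a$. On $\{x_a=1\}$ we have $N'=\text{unit}\cdot(1-x_bx_c)^2(x_b-x_c)^2$. The walls $H,\fw_a$ restrict to the first factor, and $\fw_b,\fw_c$ to the second. So $\xi_a\lc$ vanishes on at most one of $H,\fw_a$, and on at most one of $\fw_b,\fw_c$.

Since $\xi_a\lc$ vanishes on $H$, it does not vanish on $\fw_a$. Therefore $\xi_b\lc$ and $\xi_c\lc$ vanish on $\fw_a$. By symmetry $\xi_a\lc$ vanishes on both $\fw_b$ and $\fw_c$, a contradiction.

\emph{Suppose $P$ is a handle}, with inner curve $a$ and third boundary curve $c$. The pants group is generated by $A$ and $M^{-1}A^{-1}M$, whose product is the inverse of the holonomy of $c$. If $u_a=0$, that is $M_{11}=0$, then the $x_a$-eigenline of $A$ is invariant and $c$ acts on it by $x_a^{-2}$. If $\bar u_a=0$, the other eigenline is invariant and $c$ acts on it by $x_a^2$. Together with (E) for $c$, this gives:
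\begin{itemize}
\item on a wall with $x_a^2x_c=1$, both or neither of $\xi_a\lc,\xi_c\lc$ vanish;
\item on a wall with $x_c=x_a^2$, exactly one of them vanishes.
\end{itemize}
So $x_a^2x_c=1$ on $H$. Choose $o\in H$ with $x_a=x_c=1$, and let $\fw$ be the second wall through $o$.

On $\{x_a=1\}$ we have $N_a=(x_c-1)^2/x_c$. By Lemma \ref{l.div}, $\xi_a\lc$ does not vanish on $\fw$. So $\xi_c\lc$ vanishes on both $H$ and $\fw$. The other pair of pants at $c$ is not a handle, since $g\ge3$. Thus Lemma \ref{l.div} applies to $c$ with $\kappa=1$. It says that $(x_a-1)^4$ divides $N'=\text{unit}\cdot(4-t_a^2)$ on $\{x_c=1\}$, which is false.

\subsection{Cutting along the curve}
From now on $\mu=\{\gamma\}$ and $x_\gamma=\epsilon$ on $H$. Cut $\Sigma_g$ along $\gamma$ to get a surface $\Sigma'$ with boundary circles $p,p'$.

\begin{lemma}\label{l.cut}
\begin{enumerate}
\item[(a)] All traces of loops in $\Sigma'$ are regular along $D$. For any conic of type II at $\gamma$ with $\Delta(\gamma,h)$ and $\Delta(\gamma,h')$ of order $0$, the function $\xi$ has a pole along $D$.
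\item[(b)] Restriction of traces to $H$ defines a chart $\psi:H\to\cX(\Sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the tree of (F3). Every $\Delta_P$ has order $0$, so each pants group is bounded with irreducible reduction, and fixes a unique vertex. For $b\in\cP$ the function $F_b$ has order $0$. So the fixed set of $b$ is the line joining its two eigenlines, and it contains the vertices of the adjacent pants.

If $G$ fixes a vertex of this line and $G_{12}G_{21}$ is a unit, then the order of $G_{12}/G_{21}$ determines the vertex. So for a conic of type II, $u$ has order $0$ exactly when the vertices on the two sides coincide. For type I, $\xi$ and $\eta$ have no pole exactly when the one-holed torus has regular traces, which again means that the two vertices coincide.

Hence the vertices agree across every $b\ne\gamma$ and differ across $\gamma$. Each component of $\Sigma'$ therefore fixes a vertex, and the same computation applies to general $h,h'$.

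(b) The leaf $H$ is a translate of a subtorus, of dimension $6g-8=\dim\cX(\Sigma')$, and $\psi$ is Poisson. No $N_b$ with $b\neq\gamma$ vanishes on $H$, by Proposition \ref{p.center}(c). So $\psi$ is dominant by (I).
\end{proof}

\begin{lemma}\label{l.point}
We can name the boundary circles so that $p$ lies in a component $\Sigma'_1$ of genus at least $2$, and find $o\in H$ with the following properties. At $o$ the character of $\Sigma'_1$ is irreducible, the holonomy of $p$ is $\epsilon I$, and one of the following holds:
\begin{itemize}
\item[($\alpha$)] $\Delta(p',h')\neq0$ for some loop $h'$;
\item[($\beta$)] $\epsilon=1$, the circle $p'$ bounds a one-holed torus, and $t_a^2\neq4$ for a nonseparating curve $a$ in that torus.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions are constructible, so it suffices to find a scheme-theoretic point. As $g\ge3$, we can take $p$ in a component $\Sigma_1'$ of genus at least $2$. Let $S\subset\cX(\Sigma')$ be the locus where the character of $\Sigma'_1$ is irreducible and $p$ has holonomy $\epsilon I$.

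The locus $S$ is an open part of the character variety, twisted by $\epsilon$, of the surface obtained by capping $p$. It is irreducible \cite{BS,Go2,Wh}. Take a pants decomposition of $\Sigma'$, and let $P$ be the pair of pants containing $p$. Its traces satisfy just one relation on $S$:
\begin{enumerate}
\item[(1)] $t_a=\epsilon t_b$, if $\partial P=\{p,a,b\}$ with $a,b$ non-peripheral;
\item[(2)] $t_a=2$, if $\partial P=\{p,p',a\}$.
\end{enumerate}
Since $\Sigma_1'$ has genus at least $2$, $P$ is not a handle, and $\Delta^\circ$ of every other pair of pants is nonzero on $S$. In particular the generic point of $S$ satisfies ($\alpha$) or ($\beta$).

At a general point of $S$, the holonomy around $p$ can be deformed freely, by irreducibility. So $\cX(\Sigma')$ is locally the product of $S$ with the nilpotent cone of $\mathfrak{sl}_2$, an $A_1$ singularity. Blowing up $S$ gives, locally, a symplectic resolution with an exceptional divisor $B'$. Extend $\ord_{B'}$ to $\BC(H)$. If the extension has a center in $H$, that center maps to the generic point of $S$ and we are done.

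Otherwise apply Section \ref{sec.inf} to $\psi$, obtaining $s,D',H',\cP',\mu'$. By Proposition \ref{p.center}(a), the traces of $\cP'$ satisfy the same relations on $H'$ as on $S$. So by part (d), either we are in case (1) with $\mu'=\{a,b\}$ and $H'$ a wall, or in case (2) with $\mu'=\{a\}$.

\emph{Case (1).} Condition ($*$) holds by the genus assumption. The representation $\rho_{H'}$ is irreducible on $\Sigma_1'$ and satisfies ($\alpha$) or ($\beta$), because $\Delta^\circ$ of each other pair of pants is a unit of $R_{H'}$. It remains to show that $\rho_{H'}(p)$ is central.

Suppose not. Then $P$ has a unique invariant line, and $u_a,u_b$ vanish at $\rho_{H'}$ while $\bar u_a,\bar u_b$ do not. So $x_ax_b=\epsilon$ on $H'$. As $k=2$, both $\xi_a\lc$ and $\xi_b\lc$ vanish to order $2$ on $H'$.

Choose a point of $H'$ with $x_a=1$ and $x_b=\epsilon$. The wall $\{x_a=\epsilon x_b\}$ passes through it. On that wall there is an invariant line on which $a,b$ act by $(x_a,x_b^{-1})$ or $(x_a^{-1},x_b)$. So one of $\xi_a\lc,\xi_b\lc$ vanishes there, say $\xi_a\lc$. Lemma \ref{l.div} now says that $(x_b-\epsilon)^6$ divides $N'$ on $\{x_a=1\}$. But $\Delta_P=(t_a-\epsilon t_b)^2$ vanishes only to order $4$, a contradiction.

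\emph{Case (2).} Work in $R=\BC(H')[[y,s]]$, with $F=t_a^2-4=y^2-w$ as in \eqref{e.morse}. Use the conic of $a$ with $h=p$. Here $\Delta_P=(t_a-2)^2$, and the other pair of pants at $a$ has $\Delta$ a unit. So $N=\text{unit}\cdot F^2$.

Suppose $w=0$. Up to units, $u=y^ls^{-e}$ and $\bar u=y^{4-l}s^e$ for some $l$. We have $u\lc=y^2t_{hh'}\lc$, and $t_{hh'}\lc$ vanishes on $H'$, so $l\ge3$. On the other hand $\tr(A_0G)^2=4\Delta_P$ by \eqref{e.sq}, so $F$ divides $u_0$. By \eqref{e.xi}, $y^2$ divides $u+\bar u$. This is impossible, since $y^2$ divides $u$ but not $\bar u$.

So $w\ne0$, and $t_a-2$ has a simple prime factor $\tau\ne s$ in $R$. The character is irreducible at $\tau$. So it is realized over an unramified extension of the completion of $R_{(\tau)}$. The holonomies of $p,p'$ then have the form
\[\epsilon\big(I+V\,v\det(v,\cdot)\big),\qquad \epsilon\big(I+V'\,v'\det(v',\cdot)\big),\]
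with $v,v'$ primitive vectors. This gives $t_a-2=\pm VV'\det(v,v')^2$. The left side has valuation $1$, so exactly one of $V,V'$ vanishes at $\tau$. Rename so that it is $V$. Then $p$ is central at $\tau$. The holonomy of $p'$ is not, so ($\alpha$) holds by irreducibility.
\end{proof}

\subsection{End of the proof of Theorem \ref{t.classical}}\label{ss.par}
We return to $T$. Write $F=t_\gamma^2-4=y^2-w$ in $\BC[H][[y,s]]$, as in \eqref{e.morse}. Let $o$ be given by Lemma \ref{l.point}, and put $\cO=\widehat\cO_{H,o}$. The character of $\Sigma'_1$ takes values in $\cO[[y,s]]$ and is residually irreducible. So it is realized by a representation over this ring \cite{Ny}.

Let $A$ be the holonomy of $p$. Then $A_0$ vanishes at the closed point, and $\frac12\tr A_0^2=y^2-w$. Differentiating in $y$ gives
\[\tr(A_0\,\partial_yA_0)=2y,\qquad\tr\big((\partial_yA_0)^2\big)+\tr(A_0\,\partial_y^2A_0)=2 .\]
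Set $y=0$. By the second equation, $\partial_yA_0$ is diagonalizable over $\cO[[s]]$ with unit eigenvalues. In that basis the first equation gives
\[A_0|_{y=0}=\begin{pmatrix}0&n_1\\n_2&0\end{pmatrix},\qquad n_1n_2=-w.\]
As $s\mid w$, we may assume $s\mid n_2$. Let $V=n_1|_{s=0}\in\cO$. It is not a unit, and it is nonzero because $\psi$ is dominant. If $w\neq0$, then $V$ divides $W=w\lc$.

By irreducibility, choose a loop $h$ in $\Sigma_1'$ for which $G_{21}$ is a unit in this basis. Then
\[\Delta(\gamma,h)|_H=\tfrac14V^2G_{21}^2=\text{unit}\cdot V^2 .\]
Form the conic of type II from $h$ and $h'$, where $h'=a$ in case ($\beta$). Then $N=F^\kappa N'$ and $N'|_H=\text{unit}\cdot V^2$, with $\kappa=0$ in case ($\alpha$) and $\kappa=1$ in case ($\beta$). By Lemma \ref{l.cut}(a), $\xi$ has a pole and $u_0$ does not. So $2\xi\lc=y^2t_{hh'}\lc$, and this is divisible by $y^3$ by Proposition \ref{p.center}(a).

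Apply Lemma \ref{l.pell} over $\BC[H]$. It gives $d+\kappa\ge3$ and $c^2W^d\in\BC^\times N'|_H$. So $V^d$ divides $V^2$, and $d\le2$. Hence we are in case ($\beta$), with $d=2$.

Then $N'|_H=\frac14\Delta(\gamma,h)(4-t_a^2)$ is a square in $\BC(H)$. So is $\Delta(\gamma,h)|_H$, by \eqref{e.sq}. Therefore $4-t_a^2$ is a square in $\BC(H)$. Let $a,b$ generate the fundamental group of the one-holed torus. Its character is reducible on $H$, so
\[t_a=x+x^{-1},\qquad t_b=x'+x'^{-1},\qquad t_{ab}=xx'+(xx')^{-1}\qquad\text{on }H.\]
Here $x\in\BC(H)$, and hence $x'=(t_{ab}-t_b/x)/(x-x^{-1})\in\BC(H)$. Both are units of $\BC[H]$ by normality, and they are independent because $\psi$ is dominant. Choose $o'\in H$ with $x=x'=1$.

On $D$, put $\mathbf e=(t_a-2,\,t_b-2,\,t_{ab}-2)=\mathbf e^0+y\mathbf e^1+\cdots$. Fricke's identity reads
\[\Phi(\mathbf e)-e_1e_2e_3=t_\gamma-2=\tfrac14y^2+O(y^4),\qquad\Phi(\mathbf e)=\sum_i e_i^2-2\sum_{i<j}e_ie_j ,\]
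and the form $\Phi$ is nondegenerate. The components of $\mathbf e^0$ vanish to order two at $o'$. Their quadratic parts are $(x-1)^2$, $(x'-1)^2$ and $(x+x'-2)^2$, which are linearly independent. Comparing the quadratic parts of the coefficients of $y$ gives $\mathbf e^1(o')=0$. The coefficients of $y^2$ at $o'$ then give $0=\frac14$. This contradiction proves Theorem \ref{t.classical}.\qed

\section{The skein algebra of a closed surface}\label{sec.quantum}

Throughout this section $g\ge3$. We use two known facts. First, $\cS(\Sigma_g)$ is generated by a finite set $\mathcal G$ of simple closed curves \cite{Bu}. Second, at $q^{1/2}=1$ and over $\BC$ it is isomorphic to $\BC[\cX_g]$, with $\gamma\mapsto\pm t_\gamma$, and the first order of the commutator is a nonzero multiple of Goldman's bracket \cite{Ba,BFK,PS}.

For $q^{1/2}=1$, Theorem \ref{thm.1} is now immediate from Theorem \ref{thm.3}: an embedding is defined over a finitely generated field, and such a field embeds in $\BC$. So assume that $q^{1/2}$ is transcendental and that an embedding exists. Its coefficients may have poles at $q=1$. We show that a rescaling of the variables removes them.

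\subsection{Degrees}
Let $\cR_0$ be the localization of $\BQ[q^{\pm1/2}]$ at $q^{1/2}=1$, and let $\cS_0$ be the skein algebra over $\cR_0$. It embeds into the quantum torus over a finitely generated field $K\supset\cR_0$. Extend the valuation of $\cR_0$ to a discrete valuation $\ord$ of $K$. Choose a uniformizer, and choose the extension so that the residue field is finitely generated. Embed the residue field in $\BC$. For $\nu\in\BR^n$ put
\[\deg_\nu\Big(\sum c_mz^m\Big)=\max_m\,(m\cdot\nu-\ord c_m).\]
The terms attaining the maximum give an initial form $\init_\nu f\in\BC[z^{\pm1}]$, which is multiplicative in $f$.

Put $\{f,f'\}=(ff'-f'f)/(q-1)$. Then $\deg_\nu\{f,f'\}\le\deg_\nu f+\deg_\nu f'$. The part of that degree is the log-canonical bracket of the initial forms.

The function $\nu\mapsto\deg_\nu f$ is convex and piecewise linear. If it is bounded below, it attains its minimum. At a minimum, the Newton polytope of $\init_\nu f$ contains $0$.

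\subsection{Twisting}
Let $\gamma$ be a curve and $\alpha$ a multicurve with intersection number $k>0$. Let $\alpha_j$ be obtained from $\alpha$ by $j/k$ of a Dehn twist along $\gamma$. For a suitable direction of twisting, the Kauffman relations give
\begin{equation}\label{e.q}
\gamma\alpha_j=q^k\alpha_{j+1}+q^{-k}\alpha_{j-1}+r_j,\qquad\alpha_j\gamma=q^{-k}\alpha_{j+1}+q^k\alpha_{j-1}+r_j' .
\end{equation}
The multicurves in $r_j,r_j'$ meet $\gamma$ fewer than $k$ times. They meet any curve disjoint from $\gamma$ at most as often as $\alpha$ does.

Given a pants decomposition containing $\gamma$, choose $\alpha$ disjoint from its other curves, with $k\le2$. Then $r_j=r_j'=r_{j+2}$. So the nonzero elements $\beta_j=\alpha_{j+2}-\alpha_j$ satisfy \eqref{e.q} without remainder, and they commute with the other curves of the decomposition.

\begin{lemma}\label{l.deg}
\begin{enumerate}
\item[(a)] For every curve $\gamma$ and every $\nu$, the elements $\gamma$ and $\gamma\pm2$ have degree at least $0$.
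\item[(b)] For a pants decomposition $\gamma_1,\dots,\gamma_r$, there is $\nu_0$ with $\deg_{\nu_0}\gamma_i=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $q^{\pm k}\gamma\beta_j-q^{\mp k}\beta_j\gamma=\pm(q^{2k}-q^{-2k})\beta_{j\pm1}$. Dividing by $q-1$ gives $\deg\beta_{j\pm1}\le\deg\gamma+\deg\beta_j$. Using this twice gives $\deg\gamma\ge0$.

Next let $\theta=\gamma-q^k-q^{-k}$ and $\zeta_j=\beta_{j+1}-\beta_j$. Then
\[\theta\beta_j=q^k\zeta_j-q^{-k}\zeta_{j-1},\qquad\beta_j\theta=q^{-k}\zeta_j-q^k\zeta_{j-1}.\]
As before, $\zeta_j$ and $\zeta_{j-1}$ have degree at most $\deg\theta+\deg\beta_j$. The $\zeta_j$ satisfy the same relations as the $\beta_j$, so $\deg(\zeta_j-\zeta_{j-1})\le2\deg\theta+\deg\beta_j$. If $\deg\theta<0$, both terms on the right of
\[\theta\beta_j=q^k(\zeta_j-\zeta_{j-1})+(q^k-q^{-k})\zeta_{j-1}\]
would have smaller degree than the left side, which is nonzero. Hence $\deg\theta\ge0$, and so $\deg(\gamma-2)\ge0$. For $\gamma+2$, use $-\gamma$ and $(-1)^j\beta_j$.

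(b) Let $\nu_0$ minimize the degree of $f=\gamma_1\cdots\gamma_r$, and suppose $\deg\gamma_1>0$. By \eqref{e.q} and the proof of (a),
\[\max(\deg\beta_{j+1},\deg\beta_{j-1})=\deg\gamma_1+\deg\beta_j .\]
So for some $j$ the two degrees on the left differ. For that $j$, \eqref{e.q} shows that $u=\init\beta_j$ satisfies $\{\init f,u\}=\pm2k\,(\init f)\,u$. This contradicts Lemma \ref{l.ct}.
\end{proof}

For $\ell\in\BZ_{\ge0}^r$, let $\cS_0^{\ell}$ be the span of the multicurves meeting each $\gamma_i$ at most $\ell_i$ times. Put
\[\Pi_\ell=\prod_i\prod_{k=1}^{\ell_i}\big(\gamma_i^2-(q^k+q^{-k})^2\big).\]

\begin{lemma}\label{l.comm}
$\Pi_\ell\,\cS_0^\ell\subset\cR_0[\gamma_1,\dots,\gamma_r]+\sum_i\{\gamma_i,\cS_0\}$.
\end{lemma}

\begin{proof}
The right side is a module over $\cR_0[\gamma_1,\dots,\gamma_r]$, and it contains $\cS_0^0$. Let $\alpha$ meet $\gamma=\gamma_i$ in $k>0$ points, and compute modulo multicurves with smaller intersection numbers. By \eqref{e.q}, $\{\gamma,\alpha_j\}$ is a unit of $\cR_0$ times $\alpha_{j+1}-\alpha_{j-1}$, and
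\[\big(\gamma^2-(q^k+q^{-k})^2\big)\alpha_0=q^{2k}(\alpha_2-\alpha_0)-q^{-2k}(\alpha_0-\alpha_{-2}).\]
So this element lies in $\{\gamma,\cS_0\}$ up to lower terms. Conclude by induction on $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}
Let $a$ be the product of the curves in $\mathcal G$, and choose $\ell$ with $a\in\cS_0^\ell$. Put $b=a\prod_i(\gamma_i^2-4)^{\ell_i}$. By Lemma \ref{l.deg}(a), $\deg_\nu b\ge0$ for all $\nu$. Fix $\nu$ minimizing it. By \cite{DvdK}, $\CT((\init_\nu b)^m)\neq0$ for some $m\ge1$.

By Lemma \ref{l.deg}(a) again, $\Pi_{m\ell}a^m$ has the same degree and initial form as $b^m$. Hence
\[-\ord\CT(\Pi_{m\ell}a^m)=m\deg_\nu b .\]
On a quantum torus $\CT$ vanishes on commutators. So Lemma \ref{l.comm} gives $\CT(\Pi_{m\ell}a^m)=\CT(f)$ for some $f\in\cR_0[\gamma_1,\dots,\gamma_r]$. By Lemma \ref{l.deg}(b), $-\ord\CT(f)\le\deg_{\nu_0}f\le0$. Thus $\deg_\nu b=0$, and every curve of $\mathcal G$ has degree $0$.

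So all of $\cS_0$ has degree at most $0$. Taking degree $0$ parts gives a Poisson homomorphism $\BC[\cX_g]\to\BC[z^{\pm1}]$, that is, a Poisson morphism from a torus to $\cX_g$. A separating curve has trace $2$ at every reducible character. By Lemma \ref{l.deg}(a), the image therefore meets $\cX_g^{\mathrm{irr}}$. The closure of the image is a Poisson subvariety, and $\cX_g^{\mathrm{irr}}$ is connected and symplectic. So the morphism is dominant, contradicting Theorem \ref{thm.3}.\qed

\subsection{Proof of Corollary \ref{cor.2}}
Only the known embeddings remain to be listed. Triangulable surfaces are covered by \cite{BW1,LY}. The monogon and the spheres with at most two punctures have skein algebra $\cR$ or $\cR[x]$. The bigon gives $\cO_{q^2}(SL_2)$, which embeds in the quantum torus on three of its four generators. The closed torus is covered by \cite{FG}.

In genus two, \cite{CS} identifies the skein algebra with the algebra generated by the Arthamonov--Shakirov operators at $t=q$. In \cite{ACD} these operators are placed, for any $t$, in the third tensor power of an algebra which embeds in a quantum torus.\qed

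\subsection{Roots of unity}

\begin{proposition}\label{p.root}
Let $\cR=\BC$ and let $q$ be a root of unity of odd order $m$. If $Q$ has rank at most $6g-6$, then $\cS(\Sigma_g)$ does not embed into $\bT(Q)$.
\end{proposition}

\begin{proof}
The center of $\cS(\Sigma_g)$ contains $\BC[\cX_g]$ \cite{BW2}, and $\cS(\Sigma_g)$ has dimension $m^{6g-6}$ over its center \cite{FKL}. The dimension of $\bT(Q)$ over its center is at most this number. Suppose there is an embedding. Inside the division ring of fractions of $\bT(Q)$, the two centers generate a field over which $\cS(\Sigma_g)$ still spans a space of dimension $m^{6g-6}$. So this field is the center of the division ring. Hence $\BC[\cX_g]$ lies in the center of $\bT(Q)$, which is a Laurent polynomial ring. This contradicts Theorem \ref{thm.3}.
\end{proof}

\end{document}
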